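\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Vol}{{\rm Vol}_g}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\MT}{({\bf MT})}

\begin{document}

\title[Moser-Trudinger inequalities along geodesics]{Moser-Trudinger inequalities on non-compact Riemannian manifolds: a proof along geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krist\'aly proved that a complete non-compact Riemannian manifold with Ricci curvature bounded from below supports a Moser-Trudinger inequality exactly when the volumes of its unit balls are bounded away from zero. We give a short proof whose only geometric input is Bishop's comparison of volume densities. One application of H\"older's inequality along geodesics bounds the exponential integrand pointwise by a potential of the energy density, and Fubini's theorem does the rest. No isoperimetric, Sobolev or Poincar\'e inequality, symmetrization, covering lemma or Euclidean Moser-Trudinger inequality is used. A change of weight in the same argument gives the supremum of the admissible exponents.
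\end{abstract}

\maketitle

\section{Introduction}

\subsection{Objectives}
Under a lower Ricci bound, the validity of Moser-Trudinger inequalities on a complete non-compact manifold is decided by the volumes of the unit balls. This is the main theorem of Krist\'aly \cite[Theorem 2.1]{K}. The purpose of this note is to
\begin{itemize}
\item prove that theorem in full, with the accompanying Sobolev embeddings, directly from the volume element in polar coordinates;
\item show that the same computation finds the optimal range of exponents, up to its endpoint.
\end{itemize}
We first fix the notation and describe the earlier approaches.

\subsection{Short overview of earlier proofs}
Let $(M,g)$ be a complete Riemannian manifold of dimension $n\geq2$, with distance $d_g$, volume element ${\rm d}v_g$ and open balls $B_x(r)$. We write $\|\cdot\|_p$ for the norm of $L^p(M)$, $\omega_{n-1}$ for the area of the unit sphere of $\mathbb R^n$, and
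\[
n'=\frac n{n-1},\qquad \alpha_n=n\omega_{n-1}^{\frac1{n-1}},\qquad \Phi_n(t)=\sum_{k\geq n-1}\frac{t^k}{k!}.
\]
The space $W^{1,n}(M)$ is the completion of $C_0^\infty(M)$ in any of the equivalent norms
\[
\|u\|_{0,\tau}=\big(\|\nabla_gu\|_n^n+\tau^n\|u\|_n^n\big)^{\frac1n},\qquad
\|u\|_{1,\tau}=\|\nabla_gu\|_n+\tau\|u\|_n\qquad(\tau>0).
\]
It contains the Lipschitz functions with compact support. Following \cite{K}, for $\alpha,\tau>0$ and $i\in\{0,1\}$ we say that $\MT^i_{\alpha,\tau}$ \emph{holds} if
\[
S^i_{\alpha,\tau}:=\sup\left\{\int_M\Phi_n(\alpha|u|^{n'})\dd v_g:\ u\in W^{1,n}(M),\ \|u\|_{i,\tau}\leq1\right\}<\infty.
\]
By density and Fatou's lemma, the supremum may be taken over $C_0^\infty(M)$.

Such inequalities go back to Trudinger \cite{T} and to Moser \cite{M}, who found the Euclidean critical exponent $\alpha_n$. For manifolds with a lower Ricci bound and positive injectivity radius, Yang \cite{Y} obtained all $\alpha<\alpha_n$ by means of harmonic coordinates. For the exponent $\alpha_n$ itself in that setting, see Li and Lu \cite{LL} and Morpurgo and Qin \cite{MQ}.

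Krist\'aly \cite{K} needs no injectivity radius. He starts from the isoperimetric inequality for small volumes (Varopoulos \cite{V}, Coulhon and Saloff-Coste \cite{CSC}; see \cite[Lemma 3.2]{Hebey}), derives a P\'olya-Szeg\H o inequality, applies Moser's theorem on small balls, and glues these estimates with Gromov's covering lemma. Fontana, Morpurgo and Qin \cite{FMQ} pass from local to global inequalities by truncation instead, taking the local inequality as a hypothesis. Bronstein \cite{B} works on ${\rm CD}(k,n)$ spaces, again through the isoperimetric profile and rearrangements. One can also start from Buser's Poincar\'e inequality \cite{Bu} and use the general self-improvement results of \cite{BCLS} or \cite{HK}. In each of these routes another functional or isoperimetric inequality has to be established first. The proof below has no such intermediate stage.

\section{Statement of main results}

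Throughout the paper we assume that
\[
{\rm Rc}_{(M,g)}\geq-(n-1)\kappa^2g\quad\text{for some }\kappa>0,
\]
and we put
\[
s(r)=\frac{\sinh(\kappa r)}{\kappa}\geq r,\qquad V(r)=\omega_{n-1}\int_0^rs(t)^{n-1}\dd t.
\]

\begin{theorem}[Krist\'aly \cite{K}]\label{main}
Let $(M,g)$ be a complete non-compact Riemannian manifold of dimension $n\geq2$ whose Ricci curvature has a lower bound. The following are equivalent:
\begin{itemize}
\item[(i)] $\MT^0_{\alpha,\tau}$ holds for some $\alpha\in(0,\alpha_n]$ and $\tau>0$;
\item[(ii)] $\MT^1_{\alpha,\tau}$ holds for some $\alpha\in(0,\alpha_n]$ and $\tau>0$;
\item[(iii)] $v:=\inf_{x\in M}\Vol(B_x(1))>0$.
\end{itemize}
In this case $W^{1,n}(M)$ embeds continuously into $L^p(M)$ for all $p\in[n,\infty)$.
\end{theorem}

The substantial implication is (iii)$\Rightarrow$(ii). We obtain it by integrating the following pointwise estimate.

\begin{lemma}\label{pointwise}
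Assume {\rm(iii)}. Define $\rho\in(0,1)$, $m$ and $\alpha$ by
\[
V(\rho)=\frac v2,\qquad m=\frac{\omega_{n-1}v}{2V(1)},\qquad \alpha=\frac12\,m^{\frac1{n-1}}.
\]
Let $u\in C_0^\infty(M)$ satisfy $\|u\|_{1,1/\rho}\leq1$, and put $f=|\nabla_gu|+|u|/\rho$. Then for all $x\in M$,
\begin{equation}\label{key}
\Phi_n\big(\alpha|u(x)|^{n'}\big)\leq G(x):=\int_{B_x(\rho)}f(y)^n\Big(\frac{\rho}{d_g(x,y)}\Big)^{n-1}\dd v_g(y).
\end{equation}
\end{lemma}

\begin{remark}
The ingredients have classical precedents. Integration along rays is the usual way to bound a function by a potential of its gradient, see \cite[\S7.8]{GT}; Yang, Su and Kong \cite{YSK} use it on Hadamard manifolds. Averaging over minimizing geodesics with Bishop's theorem underlies \cite{Bu} and the segment inequality of Cheeger and Colding \cite{CC}.

The closest analytic idea is due to Hedberg \cite{H}. He proves Trudinger's inequality in $\mathbb R^n$ by splitting a Riesz potential at a radius that depends on the point, and then applying the maximal theorem. Our parameter $\delta$ below plays the part of his radius. The simplification comes from applying H\"older's inequality on each geodesic \emph{before} averaging. The resulting majorant $G$ is linear in $f^n$, so that no maximal theorem or $L^p$ estimate for potentials is needed.
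\end{remark}

The next result is not needed for Theorem \ref{main}. Let
\[
\sigma(r)=\inf_{x\in M}\frac{\Vol(B_x(r))}{V(r)},\qquad \vartheta=\lim_{r\to0^+}\sigma(r).
\]
The function $\sigma$ is non-increasing (see \S\ref{prelim}), so the limit exists, and $\vartheta\in(0,1]$ under (iii).

\begin{theorem}\label{sharp}
In the setting of Theorem \ref{main}, assume {\rm(iii)} and put $\alpha_*=\vartheta^{\frac1{n-1}}\alpha_n$. For every $\tau>0$ and $i\in\{0,1\}$, the inequality $\MT^i_{\alpha,\tau}$ holds if $0<\alpha<\alpha_*$ and fails if $\alpha>\alpha_*$.
\end{theorem}

\begin{remark}
The role of $\vartheta$ is already known from Bronstein \cite{B}, who uses isoperimetric methods to treat the constraint $\|\nabla_gu\|_n\leq1$ on spaces with positive Cheeger constant. What we add is the elementary proof. We make no assertion about $\alpha=\alpha_*$.
\end{remark}

\section{Preliminaries}\label{prelim}

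For $x\in M$ let $S_x$ be the unit sphere of $T_xM$, with its usual measure ${\rm d}\theta$, and let $\gamma_\theta(r)=\exp_x(r\theta)$. Write the volume element in polar coordinates at $x$ as $j_x(r,\theta)s(r)^{n-1}\dd r\dd\theta$, with $j_x(r,\theta)=0$ from the cut point of $\gamma_\theta$ on. Thus $d_g(x,\gamma_\theta(r))=r$ wherever $j_x(r,\theta)>0$, and for Borel functions $h\geq0$,
\begin{equation}\label{polar}
\int_{B_x(R)}h\dd v_g=\int_{S_x}\int_0^Rh(\gamma_\theta(r))\,j_x(r,\theta)\,s(r)^{n-1}\dd r\dd\theta.
\end{equation}
The one geometric theorem that we quote is the following.

\begin{proposition}[Bishop; see {\cite[\S\S III.3--III.4]{Ch}}]\label{bishop}
If ${\rm Rc}_{(M,g)}\geq-(n-1)\kappa^2g$, then $r\mapsto j_x(r,\theta)$ is non-increasing and takes values in $[0,1]$, for all $x\in M$ and $\theta\in S_x$.
\end{proposition}

Consequently, $m_x(r):=\int_{S_x}j_x(r,\theta)\dd\theta$ is non-increasing and at most $\omega_{n-1}$. Since
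\[
\Vol(B_x(R))=\int_0^Rm_x(r)s(r)^{n-1}\dd r,
\]
the ratio $\Vol(B_x(R))/V(R)$ is a weighted mean of $m_x/\omega_{n-1}$ over $(0,R)$. It is therefore non-increasing in $R$ and at most $1$, which is the Bishop-Gromov inequality. Splitting the last integral at $\rho\in(0,R)$ gives $\Vol(B_x(R))\leq V(\rho)+m_x(\rho)V(R)/\omega_{n-1}$, that is,
\begin{equation}\label{mass}
m_x(\rho)\geq\omega_{n-1}\,\frac{\Vol(B_x(R))-V(\rho)}{V(R)}.
\end{equation}
Finally, $j_x(\rho,\theta)r^{n-1}\leq j_x(r,\theta)s(r)^{n-1}$ for $r\leq\rho$. Hence \eqref{polar} gives, for Borel functions $h,\varphi\geq0$,
\begin{equation}\label{average}
\int_{S_x}\left(\int_0^\rho h(\gamma_\theta(r))\varphi(r)r^{n-1}\dd r\right)j_x(\rho,\theta)\dd\theta
\leq\int_{B_x(\rho)}h(y)\varphi(d_g(x,y))\dd v_g(y).
\end{equation}

\section{Proof of the main results}

\subsection{The characterization}

\begin{proof}[Proof of Lemma \ref{pointwise}]
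Note that $\|f\|_n\leq\|u\|_{1,1/\rho}\leq1$. We may assume $u(x)\neq0$. Put
\[
t=\alpha|u(x)|^{n'},\qquad \delta=\frac{\rho}{e^t-1},\qquad\text{so that}\qquad\int_0^\rho\frac{{\rm d}r}{r+\delta}=t.
\]

\underline{\it Step 1}: {\it one geodesic.} For $\theta\in S_x$, the function $(1-r/\rho)\,u(\gamma_\theta(r))$ equals $u(x)$ at $r=0$ and vanishes at $r=\rho$. Integrating its derivative, we get
\begin{equation}\label{ray}
|u(x)|\leq\int_0^\rho f(\gamma_\theta(r))\dd r.
\end{equation}
By H\"older's inequality and the convexity of $r\mapsto r^{n-1}$,
\begin{align*}
|u(x)|^n&\leq t^{n-1}\int_0^\rho f(\gamma_\theta(r))^n(r+\delta)^{n-1}\dd r\\
&\leq2^{n-2}t^{n-1}\int_0^\rho f(\gamma_\theta(r))^n\Big(1+\Big(\frac\delta r\Big)^{n-1}\Big)r^{n-1}\dd r.
\end{align*}

\underline{\it Step 2}: {\it averaging.} Integrate this against the measure $j_x(\rho,\theta)\dd\theta$. Its mass is at least $m$, by \eqref{mass} with $R=1$. Using \eqref{average} and $\|f\|_n\leq1$, we find
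\[
m|u(x)|^n\leq2^{n-2}t^{n-1}\left(1+\frac{G(x)}{(e^t-1)^{n-1}}\right).
\]
The left side equals $2^{n-1}t^{n-1}$ by the choice of $\alpha$. So the bracket is at least $2$, which means that $(e^t-1)^{n-1}\leq G(x)$. Since
\[
\Phi_n(t)\leq t^{n-2}\sum_{k\geq1}\frac{t^k}{k!}\leq(e^t-1)^{n-1},
\]
this proves \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(iii)$\Rightarrow$(ii). Take $\rho$, $\alpha$ and $u$ as in Lemma \ref{pointwise}; here $\alpha<\alpha_n$ because $m\leq\omega_{n-1}$. Integrate \eqref{key} in $x$, exchange the two integrals, and use \eqref{polar} centered at $y$, together with $j_y\leq1$:
\begin{equation}\label{fubini}
\int_M\Phi_n(\alpha|u|^{n'})\dd v_g\leq\|f\|_n^n\;\omega_{n-1}\int_0^\rho\Big(\frac{\rho\,s(r)}r\Big)^{n-1}\dd r\leq\omega_{n-1}\,\rho\,s(\rho)^{n-1}.
\end{equation}
The last step holds since $s(r)/r$ is increasing. Thus $\MT^1_{\alpha,1/\rho}$ holds, with constants depending only on $n$, $\kappa$ and $v$.

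\smallskip
(ii)$\Rightarrow$(iii). As in \cite[Lemma 4.4]{B}, the Bishop-Gromov inequality lets us avoid the iteration used in \cite{Y}. Fix $x\in M$, and put $v_x=\Vol(B_x(1))$ and $u=(2-d_g(x,\cdot))_+$. Then $u\geq1$ on $B_x(1)$, and
\[
\|u\|_{1,\tau}\leq(1+2\tau)\Vol(B_x(2))^{\frac1n}\leq Dv_x^{\frac1n},\qquad D=(1+2\tau)\Big(\frac{V(2)}{V(1)}\Big)^{\frac1n}.
\]
Testing with $u/(Dv_x^{1/n})$ and using $\Phi_n(t)\geq t^n/n!$, we obtain
\[
S^1_{\alpha,\tau}\geq\frac{v_x}{n!}\Big(\alpha D^{-n'}v_x^{-\frac1{n-1}}\Big)^n=\frac{(\alpha D^{-n'})^n}{n!}\,v_x^{-\frac1{n-1}}.
\]
This bounds $v_x$ from below independently of $x$.

\smallskip
(i)$\Leftrightarrow$(ii). From $\|u\|_{0,\tau}\leq\|u\|_{1,\tau}\leq2^{1/n'}\|u\|_{0,\tau}$ we get $S^0_{\alpha/2,\tau}\leq S^1_{\alpha,\tau}\leq S^0_{\alpha,\tau}$.

\smallskip
For the embeddings, let $p\geq n$, $q=p/n'$ and $\ell=\lfloor q\rfloor\geq n-1$. For $t\geq0$ we have $t^q\leq t^\ell+t^{\ell+1}\leq(\ell+1)!\,\Phi_n(t)$. Hence $\alpha^q\|u\|_p^p\leq(\ell+1)!\,S^1_{\alpha,\tau}$ whenever $\|u\|_{1,\tau}\leq1$. The proof of Theorem \ref{main} is complete.
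\end{proof}

\subsection{The optimal exponent}

\begin{proof}[Proof of Theorem \ref{sharp}]
Since $S^1_{\alpha,\tau}\leq S^0_{\alpha,\tau}$, it suffices to prove validity for $i=0$ and failure for $i=1$.

\smallskip
\underline{\it Step 1}: {\it if $0<\beta<\alpha_*$, then $\MT^1_{\beta,1/\rho}$ holds for some $\rho>0$.} Choose $0<m<\vartheta\omega_{n-1}$, $0<b<n'$ and $\varepsilon>0$ with
\[
(1+\varepsilon)\beta\leq(n-1)\,b\,m^{\frac1{n-1}}.
\]
Take $R$ with $\omega_{n-1}\sigma(R)>m$. By \eqref{mass}, there is $\rho\in(0,R)$ with $m_x(\rho)\geq m$ for all $x$. For this $\rho$, let $u\in C_0^\infty(M)$ satisfy $\|u\|_{1,1/\rho}\leq1$, let $f=|\nabla_gu|+|u|/\rho$, and suppose $u(x)\neq0$. Put
\[
t=\frac{b\,m^{\frac1{n-1}}}{1+\varepsilon}|u(x)|^{n'},\qquad w(r)=r\Big(1+\frac{(\rho/r)^b}{e^t-1}\Big).
\]
The substitution $z=(r/\rho)^b$ shows that $\int_0^\rho{\rm d}r/w(r)=t/b$. Apply H\"older's inequality to \eqref{ray} with $w(r)$ in place of $r+\delta$, and average by \eqref{average}. This gives
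\[
m|u(x)|^n\leq\Big(\frac tb\Big)^{n-1}\int_{B_x(\rho)}f(y)^n\Big(1+\frac{(\rho/d_g(x,y))^b}{e^t-1}\Big)^{n-1}\dd v_g(y).
\]
Take $(n-1)$-th roots and use Minkowski's inequality in $L^{n-1}(f^n{\rm d}v_g)$. By the choice of $t$,
\[
1+\varepsilon\leq1+\frac{G_b(x)^{\frac1{n-1}}}{e^t-1},\qquad G_b(x):=\int_{B_x(\rho)}f(y)^n\Big(\frac\rho{d_g(x,y)}\Big)^{b(n-1)}\dd v_g(y).
\]
The quotient $\Phi_n((n-1)t)/(e^t-1)^{n-1}$ has finite limits at $0$ and $\infty$, so it is bounded by a constant $C_n$. Therefore
\[
\Phi_n(\beta|u(x)|^{n'})\leq\Phi_n((n-1)t)\leq C_n\varepsilon^{1-n}G_b(x).
\]
Since $b(n-1)<n$, the integral of $G_b$ is bounded independently of $u$, as in \eqref{fubini}.

\smallskip
\underline{\it Step 2}: {\it validity for every $\tau$.} We use a standard truncation, cf.\ \cite{FMQ}. Given $\alpha<\alpha_*$, choose $\varepsilon>0$ with $\beta:=(1+\varepsilon)^{2n'}\alpha<\alpha_*$, and take $\rho$ from Step 1. Let $u\in C_0^\infty(M)$ satisfy $\|u\|_{0,\tau}\leq1$, and put $u_L=(|u|-L)_+$. Then $\|\nabla_gu_L\|_n\leq1$, and the embedding in Theorem \ref{main} gives
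\[
\|u_L\|_n^n\leq L^{-1}\|u\|_{n+1}^{n+1}\leq C/L.
\]
Hence we can fix $L$, independent of $u$, so that $\|u_L\|_{1,1/\rho}\leq1+\varepsilon$. Where $|u|\geq L(1+\varepsilon)/\varepsilon$, we have $|u|\leq(1+\varepsilon)u_L$, and so $\alpha|u|^{n'}\leq\beta\,(u_L/(1+\varepsilon))^{n'}$. Elsewhere $\Phi_n(\alpha|u|^{n'})\leq C'|u|^n$, with $C'$ independent of $u$. It follows that
\[
S^0_{\alpha,\tau}\leq S^1_{\beta,1/\rho}+C'\tau^{-n}<\infty.
\]

\underline{\it Step 3}: {\it failure for $\alpha>\alpha_*$.} We use Moser's functions \cite{M} with moving centers. Fix $m>\vartheta\omega_{n-1}$ with $\alpha m^{-\frac1{n-1}}>n$. Let $L>0$ and $r_0=e^{-L}$. Since $\sigma(r_0)\leq\vartheta$, there is a point $x$ such that
\[
m_x(r)\leq m_x(r_0)\leq\omega_{n-1}\frac{\Vol(B_x(r_0))}{V(r_0)}\leq m\qquad\text{for all }r\geq r_0.
\]
Let $u=\min\{L,(-\log d_g(x,\cdot))_+\}$. By \eqref{polar}, as $L\to\infty$,
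\begin{align*}
\|\nabla_gu\|_n^n&\leq m\int_{r_0}^1r^{-n}s(r)^{n-1}\dd r=mL+\mathcal O(1),\\
\|u\|_n^n&\leq\omega_{n-1}\int_0^1|\log r|^ns(r)^{n-1}\dd r=\mathcal O(1).
\end{align*}
Thus $\|u\|_{1,\tau}\leq(1+o(1))(mL)^{1/n}$. On the other hand, $u=L$ on $B_x(r_0)$, and $\Vol(B_x(r_0))\geq\sigma(1)V(r_0)\geq c\,e^{-nL}$ with $c=\sigma(1)\omega_{n-1}/n>0$. Testing with $u/\|u\|_{1,\tau}$ yields
\[
S^1_{\alpha,\tau}\geq c\,e^{-nL}\,\Phi_n\Big(\big(\alpha m^{-\frac1{n-1}}-o(1)\big)L\Big)\longrightarrow\infty.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCLS} D. Bakry, T. Coulhon, M. Ledoux, L. Saloff-Coste, Sobolev inequalities in disguise. Indiana Univ. Math. J. 44 (1995), 1033--1074.

\bibitem{B} S. Bronstein, Dominating manifolds by radial spaces. arXiv:2506.15621.

\bibitem{Bu} P. Buser, A note on the isoperimetric constant. Ann. Sci. \'Ecole Norm. Sup. 15 (1982), 213--230.

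\bibitem{Ch} I. Chavel, Riemannian Geometry: A Modern Introduction. Second edition, Cambridge University Press, 2006.

\bibitem{CC} J. Cheeger, T. H. Colding, Lower bounds on Ricci curvature and the almost rigidity of warped products. Ann. of Math. 144 (1996), 189--237.

\bibitem{CSC} T. Coulhon, L. Saloff-Coste, Isop\'erim\'etrie pour les groupes et les vari\'et\'es. Rev. Mat. Iberoamericana 9 (1993), 293--314.

\bibitem{FMQ} L. Fontana, C. Morpurgo, L. Qin, Moser-Trudinger inequalities: from local to global. arXiv:2408.06989.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, Elliptic Partial Differential Equations of Second Order. Second edition, Springer, 1983.

\bibitem{HK} P. Haj\l asz, P. Koskela, Sobolev met Poincar\'e. Mem. Amer. Math. Soc. 145 (2000), no. 688.

\bibitem{Hebey} E. Hebey, Nonlinear Analysis on Manifolds: Sobolev Spaces and Inequalities. Courant Lecture Notes 5, 1999.

\bibitem{H} L. I. Hedberg, On certain convolution inequalities. Proc. Amer. Math. Soc. 36 (1972), 505--510.

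\bibitem{K} A. Krist\'aly, New geometric aspects of Moser-Trudinger inequalities on Riemannian manifolds: the non-compact case. J. Funct. Anal. 276 (2019); arXiv:1502.01439.

\bibitem{LL} J. Li, G. Lu, Optimal Trudinger-Moser inequalities on complete noncompact Riemannian manifolds: revisit of the argument from the local inequalities to global ones. arXiv:2601.10996.

\bibitem{MQ} C. Morpurgo, L. Qin, Sharp Sobolev and Moser-Trudinger inequalities on noncompact Riemannian manifolds with Ricci curvature bounded below. arXiv:2602.09677.

\bibitem{M} J. Moser, A sharp form of an inequality by N. Trudinger. Indiana Univ. Math. J. 20 (1970/71), 1077--1092.

\bibitem{T} N. S. Trudinger, On imbeddings into Orlicz spaces and some applications. J. Math. Mech. 17 (1967), 473--483.

\bibitem{V} N. Th. Varopoulos, Small time Gaussian estimates of heat diffusion kernels. I. The semigroup technique. Bull. Sci. Math. 113 (1989), 253--277.

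\bibitem{YSK} Q. Yang, D. Su, Y. Kong, Sharp Moser-Trudinger inequalities on Riemannian manifolds with negative curvature. arXiv:1503.00274.

\bibitem{Y} Y. Yang, Trudinger-Moser inequalities on complete noncompact Riemannian manifolds. J. Funct. Anal. 263 (2012), 1894--1938.

\end{thebibliography}

\end{document}
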